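\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{allcolors=[rgb]{0.1,0.1,0.4}}

\title{Dual matrix properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cube}{\mathrm{Cube}}
\newcommand{\Nil}{\mathbf{Nil}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We study regular categories with binary coproducts which satisfy a matrix property, such as the Mal'tsev or the majority property, and whose duals satisfy one too. Unless one of the two properties is vacuous, such a category is Mal'tsev and its objects are supernilpotent. We compute the best possible bound on the class from the two matrices. In the Barr-exact context there is a converse, so that supernilpotence is an exactness property of the dual category. We then answer, for matrices of variables, a question of Z.~Janelidze. If such a category and its dual both have $M$-closed relations, it need not be enriched in commutative $M$-algebras, and we determine exactly the matrices for which it must be. If the dual is regular as well, the enrichment exists for every matrix.
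\end{abstract}

\section{Introduction}
A \textit{$3$-cube term} \cite{few} is a term $p$ of arity seven for which
\begin{align*}
p(y,y,y,y,x,x,x) &= x,\\
p(y,y,x,x,y,y,x) &= x, \tag{$*$}\\
p(y,x,y,x,y,x,y) &= x.
\end{align*}
In an abelian group $G$ these equations are solved by the homomorphism
\[
p(x_1,\dots,x_7) = x_1-x_2-x_3+x_4-x_5+x_6+x_7 .
\]
If $G$ is not abelian, no homomorphism $G^7\to G$ solves them. If $G$ is nilpotent of class two, however, they still define a homomorphism on the subgroup of $G^7$ generated by the tuples occurring in ($*$). This homomorphism completes the parallelepipeds of B.~Host and B.~Kra \cite{host-kra}.

The matrix method of Z.~Janelidze \cite{closed1} turns any system of equations like ($*$), written as a matrix $M$, into a property of internal relations in a category. In \cite{closed2} he asked how the following two conditions on a category $\C$ compare:
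\begin{itemize}
\item[(a)] $\C$ is enriched in commutative $M$-algebras;
\item[(b)] both $\C$ and $\C^{\op}$ have $M$-closed relations.
\end{itemize}
Under suitable hypotheses on $\C$, they agree for the unital, subtractive and Mal'tsev matrices \cite{closed1, closed4}. M.~Hoefnagel added the majority matrix to this list: a finitely complete category with binary coproducts which is both majority and comajority is a preorder \cite{majority}. In each of these cases, an Eckmann--Hilton argument turns (b) into commutativity.

In this paper we show that the general consequence of (b) is nilpotence, and that commutativity arises only for special matrices. Let $\C$ be a regular category with binary coproducts. Suppose that $\C$ has $M$-closed relations and $\C^{\op}$ has $N$-closed relations, neither property being vacuous. Then $\C$ is a Mal'tsev category, and its objects are supernilpotent of class at most a number $c(M,N)$ which is found by linear algebra. This bound is sharp for every pair of matrices (Theorem~\ref{thm-main}). In the Barr-exact context we obtain a converse (Theorem~\ref{thm-exact}). For instance, the dual of a variety of groups satisfies a non-vacuous matrix property exactly when the variety is nilpotent. We then describe the matrices for which (b) implies (a) (Theorem~\ref{thm-question}); the matrix of ($*$) is not among them. Finally, (a) and (b) turn out to be equivalent for all matrices when $\C^{\op}$ is regular too (Theorem~\ref{thm-biregular}).

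Supernilpotence comes from the higher commutators of A.~Bulatov \cite{bulatov} and of E.~Aichinger and N.~Mudrinski \cite{aichinger}, and we use J.~Opr\v{s}al's relational description of it \cite{oprsal}. For varieties, the passage from supernilpotence to the Mal'tsev property follows from A.~Moorhead's theorem \cite{moorhead} and modular commutator theory \cite{freese}. For regular categories we give a direct argument, which borrows the device of iterating an absorbing operation from L.~Barto and M.~Kozik \cite{barto}.

Our counter-examples are varieties, so they also settle the implication from (b) to (a) negatively in wider contexts. The positive results, on the other hand, concern regular categories and matrices of variables. We do not classify matrices with constants, and the theorem of \cite{majority} is recovered only for regular categories.

\section{Definitions and examples}
By a \textit{matrix} $M$ we mean an array of variables $x_{ic}$ with rows $i=1,\dots,n$, where $c$ ranges over a finite set $C$ of left columns and one right column $*$. We write $C^+=C\cup\{*\}$, and $X_i$ for the set of variables in row $i$. We always assume that $x_{i*}$ occurs among the left entries of its row. An \textit{$M$-algebra} is a set with an operation $p$ such that $p((x_{ic})_{c\in C})=x_{i*}$ for every $i$. It is \textit{commutative} if $p$ is a homomorphism.

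\begin{definition}[\cite{closed1}]
A category has $M$-closed relations if the following holds for all jointly monomorphic $r_i:R\to A_i$ and all morphisms $a_{i,x}:S\to A_i$ \textup{(}$1\leqslant i\leqslant n$, $x\in X_i$\textup{)}. If the family $(a_{i,x_{ic}})_i$ factors through $R$ for every $c\in C$, then it also does for $c=*$.
\end{definition}

A variety has $M$-closed relations if and only if it has a term satisfying the equations of $M$ \cite{closed1}. We call $M$ \textit{proper} if its right column is not one of its left columns. If $M$ is not proper, then every category satisfies both (a) and (b), with a projection as the operation.

A \textit{block} of $M$ is a set of the form $\{c\in C^+\mid x_{ic}=x\}$, and a \textit{$k$-block} is an intersection of $k$ blocks, not necessarily distinct. We put $\varepsilon_B=1$ if $*\in B$, and $\varepsilon_B=0$ otherwise.

\begin{definition}
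Let $k\geqslant 1$. A matrix is $k$-linear over a field $K$ if there are $\lambda_c\in K$ \textup{(}$c\in C$\textup{)} such that
\[
\sum_{c\in B\cap C}\lambda_c=\varepsilon_B\qquad\text{for every $k$-block $B$.}
\]
We say linear for $1$-linear. For proper matrices $M$ and $N$, we let $c(M,N)$ be the largest $k$ for which there is a field over which $M$ is linear and $N$ is $k$-linear. If there is no such $k$, we put $c(M,N)=0$.
\end{definition}

Only the characteristic of $K$ matters here. If $N$ is proper and has $n$ rows, then $\{*\}$ is an $n$-block. So $N$ is not $n$-linear, and $c(M,N)\leqslant n-1$.

\begin{example}
The majority matrix is linear over no field, since each left column forms a block by itself. The Mal'tsev matrix is linear over every field, and $2$-linear over none.
\end{example}

\begin{example}
The matrix $\Cube_n$ has $C^+=\{0,1\}^n$ and $*=\one=(1,\dots,1)$. Its entry in row $i$ and column $v$ is $x$ if $v_i=1$, and $y$ otherwise. Thus $\Cube_2$ is the Mal'tsev matrix and $\Cube_3$ is the matrix of \textup{($*$)}. The non-empty $(n-1)$-blocks are faces of positive dimension, on which the signs $(-1)^{v_1+\dots+v_n}$ sum to zero. Hence $\Cube_n$ is $(n-1)$-linear over every field.
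\end{example}

From now on, $\C$ is a regular category \cite{barr} with binary coproducts. Each row of a matrix $N$ induces a morphism $A^{X_i}\to A^{C^+}$. We write $D_N(A)$ for the smallest subobject of $A^{C^+}$ through which all of these factor, which is the image of $\coprod_iA^{X_i}\to A^{C^+}$. We put
\[
\Delta_k(A)=D_{\Cube_k}(A)\subseteq A^{\{0,1\}^k},
\]
reading this as $A^2$ when $k=1$. A \textit{$k$-cube} in $A$ is a morphism $S\to A^{\{0,1\}^k}$ which factors through $\Delta_k(A)$. Its \textit{top} is its component at $\one$. The minimality of $\Delta_k(A)$ gives the following fact, which we use throughout.
\begin{itemize}
\item[(\textbf{R})] Let $\pi:C^+\to\{0,1\}^k$ be a function each of whose components factors through a row of $N$. Then restriction along $\pi$ maps $\Delta_k(A)$ into $D_N(A)$.
\end{itemize}
In particular, faces of cubes are cubes, and a cube extended constantly in new directions is a cube.

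\begin{definition}
An object is supernilpotent of class at most $k$ if any two $(k+1)$-cubes in it which agree away from $\one$ have the same top.
\end{definition}

This is the usual notion in Mal'tsev varieties \cite{oprsal}, and for groups it means nilpotent of class at most $k$ (see \cite{host-kra, oprsal}). The objects of class $0$ are the subterminal ones. Class at most $k$ implies class at most $k+1$, as one sees by passing to a face containing $\one$.

\begin{lemma}\label{lem-dual}
If $\C^{\op}$ has $N$-closed relations, then the projection $D_N(A)\to A^C$ is a monomorphism for every $A$. If this projection is a strong monomorphism for every $A$, then $\C^{\op}$ has $N$-closed relations.
\end{lemma}
\begin{proof}
Let $Q\subseteq A^C$ be the image of $\coprod_iA^{X_i}\to A^C$. The morphisms $A^{X_i}\to Q$ are jointly epimorphic, and the projections $Q\to A$ witness the left columns of $N$. So closedness in $\C^{\op}$ gives a morphism $g:Q\to A$ which restricts on $A^{X_i}$ to the projection indexed by $x_{i*}$. The graph of $g$ contains $D_N(A)$, which proves the first claim.

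For the second, let $r_i:B_i\to Q$ be jointly epimorphic. Let $a_{i,x}:B_i\to A$ and $g_c:Q\to A$ satisfy $g_cr_i=a_{i,x_{ic}}$ for $c\in C$. The families $(a_{i,x_{ic}})_{c\in C^+}$ give the top arrow of a commutative square
\[
\begin{array}{ccc}
\coprod_iB_i&\longrightarrow&D_N(A)\\
\downarrow&&\downarrow\\
Q&\xrightarrow{\ (g_c)\ }&A^C.
\end{array}
\]
The left arrow is an epimorphism, so there is a diagonal. Its component at $*$ is the required morphism $Q\to A$.
\end{proof}

\subsection{Examples of dual matrix properties}
For a field $K$ and $k\geqslant1$, let $\Nil_k(K)$ be the variety of commutative associative $K$-algebras, without unit, in which every product of $k+1$ elements is zero.

\begin{proposition}\label{prop-example}
Suppose that $M$ is linear and $N$ is $k$-linear over $K$. Then $\Nil_k(K)$ has $M$-closed relations and its dual has $N$-closed relations. Moreover, $\Nil_k(K)$ contains an object which is not supernilpotent of class at most $k-1$.
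\end{proposition}
\begin{proof}
Coefficients $\lambda_c$ for $M$ give a term $\sum\lambda_cx_c$ satisfying the equations of $M$.

Write $a1_B$ for the tuple equal to $a$ on $B$ and to $0$ elsewhere. The algebra $D_N(A)$ is generated by the tuples $a1_B$ with $B$ a block of $N$. It is therefore spanned by tuples $a1_B$ with $B$ a $k$-block. If $\mu_c$ are coefficients for $N$, it follows that $x_*=\sum\mu_cx_c$ for every $x\in D_N(A)$. So $D_N(A)\to A^C$ is injective.

If $Q'$ is a proper subalgebra of an object $Q$, then $Q'+Q^2\neq Q$ by nilpotence. The projection to $Q/(Q'+Q^2)$ and the zero morphism are then distinct and agree on $Q'$. So epimorphisms are surjective, every monomorphism is strong, and Lemma~\ref{lem-dual} applies.

Finally, in $tK[t]/(t^{k+1})$ the product of the $k$-cubes $t1_{\{v_i=1\}}$, $1\leqslant i\leqslant k$, vanishes away from $\one$ and has top $t^k\neq0$.
\end{proof}

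\section{Relation to Mal'tsev categories and supernilpotence}
This section shows that no higher class than that of Proposition~\ref{prop-example} can occur.

\begin{theorem}\label{thm-main}
Let $M$ and $N$ be proper matrices, and let $\C$ be a regular category with binary coproducts. If $\C$ has $M$-closed relations and $\C^{\op}$ has $N$-closed relations, then $\C$ is a Mal'tsev category and every object of $\C$ is supernilpotent of class at most $c(M,N)$. For every $M$ and $N$, this bound is attained in a variety.
\end{theorem}

A first bound is immediate.

\begin{lemma}\label{lem-first-bound}
If $\C^{\op}$ has $N$-closed relations, where $N$ is proper and has $n$ rows, then every object is supernilpotent of class at most $n-1$.
\end{lemma}
\begin{proof}
Define $\pi:C^+\to\{0,1\}^n$ by letting $\pi(c)_i=1$ exactly when $x_{ic}=x_{i*}$. As $N$ is proper, $*$ is the only column sent to $\one$. By (\textbf{R}), two $n$-cubes which agree away from $\one$ restrict to elements of $D_N(A)$ which agree on $C$. By Lemma~\ref{lem-dual} they agree at $*$.
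\end{proof}

\subsection{Operations in regular categories}
We call a morphism $S\to A$ an \textit{element} of $A$ at stage $S$, and a regular epimorphism $S'\to S$ a \textit{cover} of $S$. We identify an element with its restriction to a cover. This is harmless, since equality and membership of a subobject can both be tested on a cover.

An \textit{operation on $S$} with a finite non-empty set $I$ of arguments is a morphism $f$ from a cover $S'$ of $S$ to the copower $I\cdot S$. Given elements $a_i:S\to A$, its value is the composite of $f$ with the induced morphism $I\cdot S\to A$. Operations commute with all morphisms of $\C$. So they act componentwise on products, and they preserve every subobject, in particular $\Delta_k(A)$ and $D_N(A)$. Substituting operations on $S$ into an operation on a cover of $S$ gives an operation on $S$.

An \textit{$M$-operation} is an operation satisfying the equations of $M$; it is necessarily idempotent. These are the approximate operations of \cite{approximate, closed6}, where the next lemma originates.

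\begin{lemma}\label{lem-operations}
If $\C$ has $M$-closed relations, there is an $M$-operation on every object $S$.
\end{lemma}
\begin{proof}
The rows of $M$ induce a morphism $C\cdot S\to\prod_iX_i\cdot S$. Interpret the variables as coproduct injections. The image of this morphism then contains the left columns, and hence the right one. On a cover $S'$, the right column lifts to the required morphism $S'\to C\cdot S$.
\end{proof}

For elements of $A$ at a stage $S$, let $\equiv_k$ be the equivalence relation generated by the pairs of tops of two $k$-cubes at stage $S$ which agree away from $\one$. Any two elements are related by $\equiv_1$. If $A$ has class at most $k-1$, then $\equiv_k$ is equality. Operations on $S$ preserve $\equiv_k$, since they preserve cubes.

\begin{lemma}\label{lem-shift}
Let $f(u,z)$ be an operation on $S$, where $u$ is one argument and $z$ is the tuple of the others. Let $z^0$ and $z^1$ be tuples of elements of $A$ at stage $S$, and suppose that $f(u,z^0)$ does not depend on $u:S\to A$. If $u\equiv_ku'$ at stage $S$, then $f(u,z^1)\equiv_{k+1}f(u',z^1)$.
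\end{lemma}
\begin{proof}
We may assume that $u$ and $u'$ are the tops of $k$-cubes $\gamma$ and $\gamma'$ which agree elsewhere. By (\textbf{R}), the tuples
\[
(v,t)\mapsto f(\gamma(v),z^t),\qquad (v,t)\mapsto f(\gamma'(v),z^t)
\]
are $(k+1)$-cubes. They agree where $t=0$ by hypothesis, and they agree where $v\neq\one$. Their tops are $f(u,z^1)$ and $f(u',z^1)$.
\end{proof}

\begin{proposition}\label{prop-maltsev}
Suppose that $\C$ has $M$-closed relations for a proper matrix $M$. If $A$ is supernilpotent, then every relation $R\subseteq A\times B$ is difunctional.
\end{proposition}
\begin{proof}
Let $(a',b')$, $(a',b)$ and $(a,b')$ lie in $R$. We must show that $(a,b)$ does. Call an element $u$ of $A$ \textit{fair} if $(u,b')\in R$, and \textit{good} if in addition $(u,b)\in R$. So $a$ is fair and $a'$ is good. Idempotent operations preserve both properties.

Let $p$ be an $M$-operation. Suppose that its arguments are all fair, and are good except perhaps in one column $c_0$. Then its value is good. To see this, choose a row $i$ with $x_{ic_0}\neq x_{i*}$. Pair the argument in column $c$ with $b$ if $x_{ic}=x_{i*}$, and with $b'$ otherwise. These pairs lie in $R$, and $p$ sends their second components to $b$.

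We show by induction on $k$ that, on a cover, $a\equiv_ku$ for some good $u$. This proves the proposition, because $\equiv_k$ is equality for large $k$. For $k=1$ take $u=a'$.

Suppose that $a\equiv_ku$ at stage $S$, with $u$ good. Let $n$ be the number of rows of $M$, and choose $j$ with $2^j\geqslant n$. Let $P$ be an operation on $S$ obtained by composing $M$-operations in a complete tree of depth $j$, so that its arguments are indexed by $C^j$. By the preceding observation and induction on $j$, the value of $P$ at fair arguments is good whenever fewer than $2^j$ of them fail to be good.

For $Z\subseteq C^j$, let $P_Z$ be the value of $P$ at the tuple equal to $a$ on $Z$ and to $u$ elsewhere. We claim that, on a cover, $P_Z$ is $\equiv_{k+1}$-related to a good element. Since $P_{C^j}=a$, this will finish the induction on $k$.

We use induction on $|Z|$. If $|Z|<n$, then $P_Z$ is good. Otherwise choose distinct $z_1,\dots,z_n\in Z$, and for $c\in C$ put
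\[
Z_c=Z\setminus\{z_i\mid x_{ic}\neq x_{i*}\}.
\]
As $M$ is proper, each $Z_c$ is smaller than $Z$. So on some cover, every $P_{Z_c}$ is $\equiv_{k+1}$-related to a good element. Let $p$ be an $M$-operation on that cover. Then $p((P_{Z_c})_{c\in C})$ is $\equiv_{k+1}$-related to a good element too.

In the expression $p((P_{Z_c})_c)$, replace the entry $u$ by a variable $v_i$ at every occurrence of a removed position $z_i$. This gives an operation $f(v_1,\dots,v_n)$ on $S$, with $a$ and $u$ as further arguments, and
\[
f(u,\dots,u)=p((P_{Z_c})_c),\qquad f(a,\dots,a,v_i,a,\dots,a)=P_Z .
\]
The second equation holds for every $v_i$, as an instance of row $i$ of $M$. By Lemma~\ref{lem-shift}, we may replace the $n$ arguments $u$ by $a$, one at a time, without leaving the $\equiv_{k+1}$-class. Hence $p((P_{Z_c})_c)\equiv_{k+1}P_Z$, which proves the claim.
\end{proof}

\subsection{The bound on the class}
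Let $\C$, $M$ and $N$ be as in Theorem~\ref{thm-main}. By Lemma~\ref{lem-first-bound} and Proposition~\ref{prop-maltsev}, $\C$ is Mal'tsev.

Let $A$ have class at most $k$, where $k\geqslant1$, and fix an element $o:S_0\to A$. By Lemma~\ref{lem-operations} we can choose a chain of covers $S_0\leftarrow S_1\leftarrow\cdots$, with a Mal'tsev operation $q_j$ and an $M$-operation $p_j$ on $S_j$ taking values at stage $S_{j+1}$. Write $[w]$ for the tuple on $\{0,1\}^k$ equal to $w$ at $\one$ and to $o$ elsewhere. Let $V$ be the set of elements $w$ of $A$, at any of the stages $S_j$, for which $[w]$ is a $k$-cube.

\begin{lemma}\label{lem-group}
The set $V$ is an abelian group with zero $o$, in which $w+w'=q_j(w,o,w')$ for all large $j$. It has the following properties.
\begin{itemize}
\item[(i)] For every $w\in V$ there are $w_c\in V$ such that $\sum_{c\in B\cap C}w_c=\varepsilon_Bw$ for every block $B$ of $M$.
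\item[(ii)] Let $w_B\in V$ be indexed by the $k$-blocks of $N$. If $\sum_{B\ni c}w_B=0$ for every left column $c$ of $N$, then $\sum_B\varepsilon_Bw_B=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The set $V$ is closed under the $q_j$ and $p_j$, since these are idempotent. Write $\langle w,w',w''\rangle$ for the tuple on $\{0,1\}^{k+1}$ equal to $w$ at $(1,\dots,1,1,0)$, to $w'$ at $(1,\dots,1,0,1)$, to $w''$ at $\one$, and to $o$ elsewhere. For $w,w'\in V$, the tuples $\langle w,o,w\rangle$ and $\langle o,w',w'\rangle$ are cubes by (\textbf{R}). Applying $q_j$ to them, with the constant cube in the middle, shows that $\langle w,w',q_j(w,o,w')\rangle$ is a cube. As $A$ has class at most $k$, the sum $w+w'$ is the unique $w''$ for which $\langle w,w',w''\rangle$ is a cube. In particular it does not depend on $j$.

This description also shows that each $q_j$ and $p_j$ is additive, whenever its arguments are defined at stage $S_j$. So $+$ satisfies the interchange law. It has the unit $o$, and is therefore associative and commutative. The inverse of $w$ is $q_j(o,w,o)$, since $q_j(o,w,o)+q_j(w,o,o)=q_j(w,w,o)=o$.

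For (i), choose $j$ such that $w$ is defined at stage $S_j$. Let $w_c$ be the value of $p_j$ at the tuple with $w$ in column $c$ and $o$ elsewhere. The required equations follow from additivity and the equations of $M$.

For (ii), let $B=B_1\cap\dots\cap B_k$ be a $k$-block of $N$. The indicator functions of the $B_i$ define a map $\pi$ as in (\textbf{R}). Restricting $[w]$ along $\pi$ shows that $w1_B\in D_N(A)$ for every $w\in V$. As $D_N(A)$ is closed under the $q_j$, it contains $\sum_Bw_B1_B$. This tuple agrees with the constant tuple $o$ on the left columns. By Lemma~\ref{lem-dual}, it does so at $*$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Sharpness is Proposition~\ref{prop-example} if $c(M,N)\geqslant1$, and is trivial otherwise. By Lemma~\ref{lem-first-bound}, it remains to show that an object $A$ of class at most $k$, where $k>c(M,N)$, has class at most $k-1$.

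Let $\gamma$ and $\gamma'$ be $k$-cubes at a stage $S_0$ which agree away from $\one$, with tops $o$ and $w_0$. Form the group $V$ as above. Applying $q_0$ to $\gamma'$, $\gamma$ and the constant cube $o$ gives $[w_0]$, so $w_0\in V$. It therefore suffices to prove that $V=0$.

Let $\ell$ be a prime or $0$. Over the prime field of characteristic $\ell$, either $M$ is not linear or $N$ is not $k$-linear. So one of the two linear systems is inconsistent. This gives integers $n_B$ such that the function $\nu=\sum_Bn_B1_B$ satisfies
\[
\nu(c)\equiv0\pmod\ell\quad(c\in C),\qquad\nu(*)\not\equiv0\pmod\ell .
\]
Here $B$ runs over the blocks of $M$ in the first case, and over the $k$-blocks of $N$ in the second.

In the first case, (i) gives $\nu(*)w=\sum_c\nu(c)w_c$, so that $\nu(*)V\subseteq\ell V$. In the second case, apply (ii) with $w_B=n_Bw$. It shows that $\ell w=0$ implies $\nu(*)w=0$.

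For $\ell=0$, both cases say that $V$ has finite exponent. For a prime $\ell$, the $\ell$-primary component of $V$ is then $\ell$-divisible in the first case, and has no element of order $\ell$ in the second. In either case it is zero. Hence $V=0$.
\end{proof}

For Barr-exact categories, Lemma~\ref{lem-first-bound} has a converse.

\begin{theorem}\label{thm-exact}
Let $\C$ be a Barr-exact category with binary coproducts which has $M$-closed relations for some proper $M$, and let $k\geqslant1$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $\C^{\op}$ has $\Cube_{k+1}$-closed relations;
\item[(2)] $\C^{\op}$ has $N$-closed relations for some proper $N$ with $k+1$ rows;
\item[(3)] every object of $\C$ is supernilpotent of class at most $k$.
\end{itemize}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is Lemma~\ref{lem-first-bound}. Assume (3). By Proposition~\ref{prop-maltsev}, $\C$ is Mal'tsev. Let $\Lambda_j(A)$ be the image of $\Delta_j(A)$ under the projection which forgets the top.

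For $j\geqslant2$, we claim that a tuple $x$ on $\{0,1\}^j\setminus\{\one\}$ lies in $\Lambda_j(A)$ if and only if its restriction to each face $\{v_i=0\}$ is a $(j-1)$-cube. Necessity is clear. For sufficiency we use the standard horn-filling argument (compare \cite{ckp}). Let $r_i$ be the map which sets the $i$-th coordinate to $0$, so that each $xr_i$ is a $j$-cube. Using Mal'tsev operations $q_i$ on successive covers, define cubes
\[
\gamma_1=xr_1,\qquad\gamma_i=q_i(\gamma_{i-1},\,\gamma_{i-1}r_i,\,xr_i).
\]
By induction, $\gamma_i$ agrees with $x$ on the faces $\{v_h=0\}$ with $h\leqslant i$. So $\gamma_j$ extends $x$.

Next, regard $\Delta_j(A)$ as a relation from $\Lambda_j(A)$ to $A$. It is difunctional, and both of its projections are regular epimorphisms. The relation of being tops of cubes which agree elsewhere is a reflexive relation on $A$, and hence an effective equivalence relation. Let $\bar A$ be its quotient. The composite $\Delta_j(A)\to A\to\bar A$ factors through $\Lambda_j(A)$, and difunctionality gives $\Delta_j(A)=\Lambda_j(A)\times_{\bar A}A$. So $\Delta_j(A)$ is a regular subobject of $\Lambda_j(A)\times A$.

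Strong monomorphisms are closed under composition, pullback and intersection. Starting from $\Delta_1(A)=A^2$, it follows by induction that every $\Lambda_j(A)$ and $\Delta_j(A)$ is a strong subobject of the relevant power of $A$. By (3), $\Delta_{k+1}(A)\to\Lambda_{k+1}(A)$ is an isomorphism. Now Lemma~\ref{lem-dual} gives (1).
\end{proof}

\begin{example}
Theorem~\ref{thm-exact} applies to every semi-abelian category. In particular, the dual of a variety of groups has $\Cube_{k+1}$-closed relations if and only if all groups in the variety are nilpotent of class at most $k$.
\end{example}

\section{When closedness implies enrichment}
We return to conditions (a) and (b) of the Introduction. In a category with finite products, (a) amounts to a natural transformation $p_A:A^C\to A$ satisfying the equations of $M$. Commutativity is then naturality with respect to $p_A$ itself. Applying $p$ to the factorizations of the left columns, in $\C$ or in $\C^{\op}$, shows that (a) always implies (b).

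Recall that a category is \textit{naturally Mal'tsev} \cite{johnstone} if it satisfies (a) for the Mal'tsev matrix.

\begin{proposition}\label{prop-enrichment}
Let $\C$, $M$ and $N$ be as in Theorem~\ref{thm-main}, and suppose that every object has class at most $1$. Then $\C$ is naturally Mal'tsev. If $M=N$, then $\C$ is enriched in commutative $M$-algebras.
\end{proposition}
\begin{proof}
The projection $\Delta_2(A)\to A^3$ is a monomorphism by hypothesis. It is a regular epimorphism by the proof of Lemma~\ref{lem-group} with $k=1$, in which case $V$ consists of all elements. Its inverse followed by the top is a Mal'tsev operation $A^3\to A$, and this is natural because morphisms preserve cubes.

Consequently $T_A=(\pi_1:A\times A\to A)$ is an internal abelian group in the regular category $\C/A$. Its addition over a base point $o$ is that of Lemma~\ref{lem-group}.

Suppose now that $M=N$. We look for endomorphisms $t_c$ of $T_A$, natural in $A$, such that
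\[
\sum_{c\in B\cap C}t_c=\varepsilon_B\qquad\text{for every block $B$.}
\]
Invertible integer row and column operations bring this system to diagonal form. Each of its equations is then $dt=b$, with integers $d$ and $b$, and different equations have different unknowns. We allow $d=0$. Under the same operations, properties (i) and (ii) of Lemma~\ref{lem-group} give
\[
bT_A\subseteq dT_A,\qquad\ker d\subseteq\ker b
\]
for each of these equations.

If $d=0$, then $b$ acts as zero and $t=0$ will do. Otherwise write $d=ge$ and $b=gb'$, where $g=\gcd(b,d)$. As $g$ is an integer combination of $b$ and $d$, we have $gT_A\subseteq dT_A$ and $\ker d\subseteq\ker g$. So multiplication by $e$ is an automorphism of the image $gT_A$, and $\Z[1/e]$ acts on this image. The map $\Z\to\Z[1/e]/g\Z[1/e]$ is surjective, so there are $\alpha\in\Z$ and $\varphi\in\Z[1/e]$ with $\alpha+g\varphi=b'/e$. Put
\[
t(w)=\alpha w+\varphi\cdot(gw).
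\]
Then $dt(w)=e(\alpha+g\varphi)\cdot(gw)=bw$. The integer $\alpha$ and the fraction $\varphi$ do not depend on $A$, so $t$ is natural in $A$.

This gives the $t_c$. Fix $c_0\in C$, and define $p_A((x_c)_c)=\sum_ct_c(x_c)$, computed in the group with zero $x_{c_0}$. This operation is natural in $A$. Grouping the summands by the blocks of a row shows that it satisfies the equation of that row.
\end{proof}

\begin{theorem}\label{thm-question}
For a proper matrix $M$ the following are equivalent:
\begin{itemize}
\item[(1)] \textup{(a)} and \textup{(b)} are equivalent for every regular category with binary coproducts;
\item[(2)] \textup{(a)} and \textup{(b)} are equivalent for every variety;
\item[(3)] there is no field over which $M$ is $2$-linear.
\end{itemize}
\end{theorem}
\begin{proof}
(1) $\Rightarrow$ (2) is trivial. If (3) holds then $c(M,M)\leqslant1$, and (1) follows from Theorem~\ref{thm-main} and Proposition~\ref{prop-enrichment}.

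For (2) $\Rightarrow$ (3), suppose that $M$ is $2$-linear over $K$. Then $\Nil_2(K)$ satisfies (b) by Proposition~\ref{prop-example}. We show that it does not satisfy (a). Let $p:A^C\to A$ be a homomorphism satisfying the equations of $M$, and let $t_c:A\to A$ be its restriction to the $c$-th factor. Then $\sum_ct_c=1_A$, and $t_c(a)t_{c'}(b)=0$ for $c\neq c'$. Since $M$ is proper, each left column $c$ lies in a block $B$ not containing $*$, and $\sum_{c'\in B}t_{c'}=0$. Therefore
\[
t_c(a)t_c(b)=-\sum_{c'\in B\setminus\{c\}}t_c(a)t_{c'}(b)=0 .
\]
It follows that $ab=\sum_{c,c'}t_c(a)t_{c'}(b)=0$ for all $a,b\in A$. This fails in $tK[t]/(t^3)$.
\end{proof}

Condition (3) holds for the Mal'tsev and majority matrices, which accounts for the known cases. It fails for $\Cube_n$ whenever $n\geqslant3$. The counter-examples are only possible because their duals are not regular.

\begin{theorem}\label{thm-biregular}
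Let $\C$ and $\C^{\op}$ be regular categories. If each of them has closed relations for some proper matrix, then $\C$ is naturally Mal'tsev. Moreover, \textup{(a)} and \textup{(b)} are equivalent for $\C$ and every matrix $M$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm-main}, applied to $\C^{\op}$, shows that $\C^{\op}$ is Mal'tsev. The Mal'tsev matrix has two rows, so every object of $\C$ has class at most $1$ by Lemma~\ref{lem-first-bound}. Both claims now follow from Proposition~\ref{prop-enrichment}, the case of a matrix which is not proper being trivial.
\end{proof}

A pointed naturally Mal'tsev category is additive \cite{johnstone}, and a Barr-exact additive category is abelian \cite{barr}. So a pointed Barr-exact category with a regular dual is abelian as soon as it and its dual each satisfy some proper matrix property.

\begin{remark}
A variety has a $3$-cube term if and only if it has a $3$-edge term \cite{few}, that is, a term with
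\[
e(y,y,x,x)=e(y,x,y,x)=e(x,x,x,y)=x .
\]
Theorem~\ref{thm-question} separates the two matrices. For the edge matrix, the first column and the fourth column each form a $2$-block. This forces all four coefficients to vanish, so the matrix is $2$-linear over no field. Thus \textup{(b)} implies \textup{(a)} for the edge matrix but not for $\Cube_3$. In particular, the dual of the variety of nilpotent groups of class at most two has closed relations for $\Cube_3$, but not for the edge matrix.
\end{remark}

\begin{thebibliography}{99}
\bibitem{aichinger} E.~Aichinger and N.~Mudrinski, Some applications of higher commutators in Mal'cev algebras, \textit{Algebra Universalis} 63 (2010), 367--403.
\bibitem{barr} M.~Barr, P.~A.~Grillet and D.~H.~van Osdol, \textit{Exact categories and categories of sheaves}, Lecture Notes in Mathematics 236, Springer, 1971.
\bibitem{barto} L.~Barto and M.~Kozik, Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem, \textit{Log. Methods Comput. Sci.} 8(1) (2012).
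\bibitem{few} J.~Berman, P.~Idziak, P.~Markovi\'c, R.~McKenzie, M.~Valeriote and R.~Willard, Varieties with few subalgebras of powers, \textit{Trans. Amer. Math. Soc.} 362 (2010), 1445--1473.
\bibitem{approximate} D.~Bourn and Z.~Janelidze, Approximate Mal'tsev operations, \textit{Theory Appl. Categ.} 21 (2008), 152--171.
\bibitem{bulatov} A.~Bulatov, On the number of finite Mal'tsev algebras, \textit{Contributions to General Algebra} 13 (2001), 41--54.
\bibitem{ckp} A.~Carboni, G.~M.~Kelly and M.~C.~Pedicchio, Some remarks on Maltsev and Goursat categories, \textit{Appl. Categ. Structures} 1 (1993), 385--421.
\bibitem{freese} R.~Freese and R.~McKenzie, \textit{Commutator theory for congruence modular varieties}, Cambridge University Press, 1987.
\bibitem{majority} M.~A.~Hoefnagel, Majority categories, \textit{Theory Appl. Categ.} 34 (2019), 249--268.
\bibitem{host-kra} B.~Host and B.~Kra, Parallelepipeds, nilpotent groups and Gowers norms, \textit{Bull. Soc. Math. France} 136 (2008), 405--437.
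\bibitem{closed1} Z.~Janelidze, Closedness properties of internal relations I: a unified approach to Mal'tsev, unital and subtractive categories, \textit{Theory Appl. Categ.} 16 (2006), 236--261.
\bibitem{closed2} Z.~Janelidze, Closedness properties of internal relations II: Bourn localization, \textit{Theory Appl. Categ.} 16 (2006), 262--282.
\bibitem{closed4} Z.~Janelidze, Closedness properties of internal relations IV: expressing additivity of a category via subtractivity, \textit{J. Homotopy Relat. Struct.} 1 (2006), 219--227.
\bibitem{closed6} Z.~Janelidze, Closedness properties of internal relations VI: approximate operations, \textit{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 50 (2009), 298--319.
\bibitem{johnstone} P.~T.~Johnstone, Affine categories and naturally Mal'cev categories, \textit{J. Pure Appl. Algebra} 61 (1989), 251--256.
\bibitem{moorhead} A.~Moorhead, Supernilpotent Taylor algebras are nilpotent, \textit{Trans. Amer. Math. Soc.} 374 (2021), 1229--1276.
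\bibitem{oprsal} J.~Opr\v{s}al, A relational description of higher commutators in Mal'cev varieties, \textit{Algebra Universalis} 76 (2016), 367--383.
\end{thebibliography}

\end{document}
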